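\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\head}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}

\begin{document}
\title{\textbf{A Torelli theorem for Poincar\'e series\\ of embedded filtrations}}
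\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\emph{\textbf{Abstract.---}
We show that for every hypersurface germ in $\C^n$, $n\ge3$, the Poincar\'e series of the embedded filtration given by a sufficiently fine embedded resolution determines the zeta function of monodromy. For an isolated singularity it determines the embedded topological type up to Galois conjugation. For an isolated singularity defined over $\overline\Q$ it determines the analytic type up to Galois conjugation. For isolated surface singularities, every resolution by blowing-ups of the usual kind already yields the zeta function and the spectrum.}\par}

\head{0. Introduction}

Poincar\'e series of multi-index filtrations go back to \cite{CDK}. Campillo, Delgado and Gusein-Zade found that for a plane curve the series is the Alexander polynomial of the link \cite{CDG1}. Since then a guiding question has been whether such series also carry the monodromy and the topology of singularities of higher dimension; see for instance the introduction of \cite{EG2}.

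The answers known to us concern special classes. There is a relation with the zeta function for quasi-homogeneous singularities \cite{EG1}. A suitable series determines the embedded topology of an irreducible quasi-ordinary hypersurface \cite{GH}. Lemahieu \cite{L} introduced the Poincar\'e series of an embedded filtration, which comes from valuations on the ambient space. She proved that it determines the embedded topology of a plane curve (using \cite{CDG2}) and the Newton polyhedron, hence the zeta function, of a nondegenerate singularity. Newton filtrations were studied further in \cite{EG2,Ha,Si}. These results rest on closed formulas for the series, which are not available in general.

Here we treat Lemahieu's series for arbitrary hypersurface germs $V\subset(\C^n,o)$ with $n\geq 3$. To $V$ we attach finitely many divisorial valuations, and we consider any hypersurface germ $V'\subset(\C^n,o)$ that has the same series for \emph{some} choice of divisorial valuations. We prove the following.
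\begin{itemize}
\item $V$ and $V'$ have the same zeta function of monodromy (Theorem \ref{zeta}). No condition is imposed on the singularities.
\item If $V$ has an isolated singularity, then $V'$ has the embedded topological type of a Galois conjugate of $V$ (Theorem \ref{torelli}).
\item If moreover $V$ is defined over $\overline\Q$, then $V'$ is analytically isomorphic to a Galois conjugate of $V$ (Theorem \ref{torelli}).
\end{itemize}
Thus an isolated singularity defined over $\Q$ is characterised by a single Poincar\'e series. The last statement is optimal, since conjugate germs have the same series, and it is false for plane curves. As in \cite{GH,L}, the valuations depend on $V$. One can take those of any sufficiently fine embedded resolution.

In Section 1 we fix the notation. In Section 2 we show that, after adding valuations, the embedded series determines the values of the equation of $V$ and the Hilbert function of the ambient filtration. Section 3 contains the main step: the ambient Hilbert function remembers addition and multiplication of jets. We obtain this by carrying out von Staudt's constructions in a projective plane over an Artinian ring. Such planes were studied by Klingenberg \cite{Kl}, and projective geometry is also the tool in the reconstruction theorems of \cite{BT,KLOS}. In our situation the incidences have to be read from colengths, and only finitely many valuations are available. Section 4 treats isolated singularities and Section 5 arbitrary ones. In Section 6 we show that for isolated surface singularities no extra valuations are needed to obtain the zeta function. We also show that the Rees valuations, which suffice for curves in \cite{L}, do not suffice for surfaces.

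\head{1. Poincar\'e series of divisorial filtrations}

Throughout, $n\ge3$, $R=\C\{x_1,\dots,x_n\}$ has maximal ideal $\m$, and $V$ is defined by a nonzero $h\in\m$. We write $\ord$ for the $\m$-adic order and $\ini$ for initial forms with respect to it. A \emph{divisorial valuation} is the order along a prime divisor of a normal scheme that is projective and birational over $\Spec R$. We call it \emph{centred} if it is positive on $\m$.

A \emph{collection} for $V$ is a finite family $\nu=(\nu_i)_{i\in S}$ of divisorial valuations, at least one of them centred, such that all $q_i:=\nu_i(h)$ are positive. For $v\in\Z^S$ put
\[M(v)=\{g\in R\mid \nu(g)\ge v\},\qquad J(v)=M(v)+(h).\]
Let $e_i$ be the unit vectors and $e_A=\sum_{i\in A}e_i$. Vectors indexed by a subset of $S$ are extended by zero. For a centred index $i$ the numbers
\[d_i(v)=\dim M(v)/M(v+e_i),\qquad \delta_i(v)=\dim J(v)/J(v+e_i)\]
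are finite. Since $M(v)\cap(h)=hM(v-q)$, we have, as in \cite[Theorem 1]{L},
\begin{equation}\label{shift}
\delta_i(v)=d_i(v)-d_i(v-q).
\end{equation}

\begin{definition}[\cite{L,CL}]
The \emph{Poincar\'e series of the embedded filtration} is
\[\cP^\nu_V(t)=\sum_{v\in\Z_{\geq 0}^S}\ \sum_{A\subset S\setminus\{i\}}(-1)^{\#A}\delta_i(v+e_A)\,t^v .\]
It does not depend on the centred index $i$.
\end{definition}

We will compare $(V,\nu)$ with a second pair $(V',\nu')$, where $V'\subset(\C^n,o)$ is defined by $h'$ and $\nu'$ is a collection for $V'$ with the same index set. Its data carry a prime.

\begin{lemma}\label{basic}
If $\cP^{\nu}_V=\cP^{\nu'}_{V'}$, then the same indices are centred for $\nu$ and $\nu'$, and $\delta_i=\delta_i'$ for these indices. In particular the equality passes to subcollections.
\end{lemma}

\begin{proof}
By Izumi's theorem \cite{Iz}, every divisorial valuation is bounded by a multiple of $\ord$. So for $i$ centred and $v_i$ fixed, $\delta_i(v)=0$ as soon as another coordinate of $v$ is large. It follows that $\delta_i(v)$ is the sum of the coefficients of the $t^w$ with $w\ge v$ and $w_i=v_i$.

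It remains to see that $j$ is centred if and only if $\cP^\nu_V|_{t_j=0}=1$. If $j$ is centred, this follows from the definition with $i=j$. Conversely, assume the equality and let $i\ne j$ be centred. By (\ref{shift}) we get $d_i(ae_i)=d_i(ae_i+e_j)$ for all $a\ge1$. Hence $\m\subset M(e_j)+M(ae_i)$ for all $a$, so $\m\subset M(e_j)+\m^2$ and $M(e_j)=\m$.
\end{proof}

A property holds \emph{for large $\nu$} if it holds for all collections of centred valuations that contain a suitable finite set. The index $0$ is reserved for $\nu_0=\ord$.

\begin{lemma}\label{approx}
Let $\fa\ne0$ be an ideal such that $\fa\widehat R$ is integrally closed, and let $L\ge1$. Then $\fa\subset M(\nu(\fa))\subset\fa+\m^L$ for large $\nu$.
\end{lemma}

\begin{proof}
In $\widehat R$, the integral closures of the ideals $\fa+\m^k$ have intersection $\fa\widehat R$ \cite[Section 6.8]{SH}. By Chevalley's lemma, $\overline{\fa+\m^k}\subset\fa+\m^L$ for some $k$. It suffices that $\nu$ contains the Rees valuations of $\fa+\m^k$.
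\end{proof}

\head{2. The embedded series versus the ambient series}

The vector $q$ cannot always be read from $\cP^\nu_V$. For example, if $h=x_1$ and $\nu$ is one monomial valuation, the series does not depend on $\nu(x_1)$. Adding valuations removes this ambiguity.

\begin{proposition}\label{extract}
Every collection $(\nu_i)_{i\in S_0}$ for $V$ with $0\in S_0$ can be enlarged by centred valuations to a collection $\nu$ with the following property. If $\cP^{\nu'}_{V'}=\cP^\nu_V$, then $\nu'_0=\ord$, $q'_i=q_i$ for all $i\in S_0$, and $d'_i=d_i$ on $\Z^{S_0}$ for all centred $i\in S_0$.
\end{proposition}

\begin{proof}
By (\ref{shift}), $d_i(v)=\sum_{k\ge0}\delta_i(v-kq)$. So the last assertion follows from the equality of $q$ and $q'$ on $S_0$.

\emph{Step 1: all indices in $S_0$ are centred.} Take $L>\max_{i\in S_0}q_i$. By Lemma \ref{approx} we can enlarge $S_0$ to a set $S_1$ of centred indices for which $M(q)\subset(h)+\m^L$. If $ah+r\in M(q)$ with $r\in\m^L$, then $r\in M(q+e_{S_0})$. Hence $J(q)=J(q+e_{S_0})$, where $q\in\Z^{S_1}$.

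Choose $w\notin(h)$ with $\ord w>\max_{i\in S_1}q_i$. Then $h\notin(h+w)$, so by Lemma \ref{approx} there is a centred valuation $\nu_*$ with $\nu_*(h+w)>\nu_*(h)$. We take $S=S_1\cup\{*\}$.

Assume $\cP^{\nu'}_{V'}=\cP^\nu_V$ and put $v=\nu(h+w)$. This vector agrees with $q$ on $S_1$. For $i\in S_1$ we have $d_i(v)>0$, and $d_i(v-q)=0$ because $v_*>q_*$. Thus $d'_i(v)\ge\delta'_i(v)=\delta_i(v)>0$. A general element $g'$ of $M'(v)$ therefore satisfies $\nu'_i(g')=q_i$ for all $i\in S_1$.

The functions $\delta_i$ determine the colengths of the ideals $J$, so $J'(q)=J'(q+e_{S_0})$ on $S_1$. Hence $g'=uh'+r$ with $\nu'_i(r)>q_i$ for $i\in S_0$, and
\[q_i=\nu'_i(u)+q'_i\qquad(i\in S_0).\]
In particular $q'_0\le q_0$. Let $\ell(k)$ and $\ell'(k)$ be the colengths of $\m^k$ and $M'(ke_0)$. Then $\ell'\le\ell$ and
\[\ell'(k)-\ell'(k-q_0')=\ell(k)-\ell(k-q_0).\]
If $q'_0<q_0$, then $k=q'_0+1$ gives $\ell'(k)=\ell(k)+1$, which is impossible. So $q'_0=q_0$ and $\ell'=\ell$. Consequently $\nu'_0=\ord$, the element $u$ is a unit, and $q'=q$ on $S_0$.

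By Lemma \ref{basic}, we may now treat the noncentred indices $j\in S_0$ one at a time.

\emph{Step 2: the centre of $\nu_j$ has codimension at least $2$.} Take $L>q_0$ with $h\notin M((q_j+1)e_j)+\m^L$. Take a set $S_1\ni0$ of centred indices for which $M(q|_{S_1})\subset(h)+\m^L$. Because of the codimension, there is a $w$ coprime to $h$ with $\nu_i(w)>q_i$ for all $i\in S_1\cup\{j\}$.

Let $\gamma$ be an irreducible curve germ in $\{h+w=0\}$ that is not contained in $V$. Blow up sufficiently many successive infinitely near points of $\gamma$. The last divisor gives a centred valuation $\nu_*$ with $\min(\nu_*,b)=\min(\ord_\gamma,b)$, where $b=\ord_\gamma(h)+1$. Thus
\[\nu_*(w)=\nu_*(h)=q_*<\nu_*(h+w),\qquad d_*(q_*e_*)=1.\]
We enlarge $S_1\cup\{*\}$ as in Step 1. Equality of the series then gives $q'=q$ and $d'=d$ on $S_1\cup\{*\}$.

We work with the indices $S_1\cup\{*,j\}$. Let $k\in\{q_j,q_j+1\}$, and let $v$ agree with $q$ on $S_1\cup\{*\}$ and have $v_j=k$. Put $\varepsilon=1$ if $k\le q_j$ and $\varepsilon=0$ otherwise, and define $\varepsilon'$ in the same way from $q'_j$.
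\begin{itemize}
\item By the choice of $L$ and $S_1$, $d_0(v)=\varepsilon=d_0(v-q)$. So $\delta_0(v)=0$, and $d'_0(v)=d'_0(v-q')=\varepsilon'$.
\item The element $h+w$ shows that $d_0(v+e_*)=\varepsilon$. The last term of (\ref{shift}) vanishes here for both pairs, so $d'_0(v+e_*)=\varepsilon$.
\item In the same way, $w$ shows that $d'_*(v+e_0)=d_*(v+e_0)=1$. Since $d'_*(v+e_0)\le d'_*(v)\le d'_*(q_*e_*)=1$, also $d'_*(v)=1$.
\end{itemize}
Computing $\dim M'(v)/M'(v+e_0+e_*)$ in two ways gives $\varepsilon'+1=1+\varepsilon$. This holds for both values of $k$, so $q'_j=q_j$.

\emph{Step 3: $\nu_j$ is the order along an irreducible factor $g$ of $h$.} By Step 1 we can arrange $\nu'_0=\ord$ and $q'_0=q_0$. Since $q_j,q'_j\ge1$, formula (\ref{shift}) gives $d'_0(ae_0+e_j)=d_0(ae_0+e_j)$ for all $a$. So the prime ideal $M'(e_j)$ has the Hilbert--Samuel function of $(g)$. It is therefore generated by one element $g'$ of the same order as $g$, and $\nu'_j$ is the order along $g'$. Then $d'_0=d_0$ on $\Z^{\{0,j\}}$, and (\ref{shift}) forces $q'_j=q_j$.
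\end{proof}

\head{3. Recovering the ring structure from colengths}

In this section all valuations are centred, $0\in S$, and $V$ plays no role.

\begin{definition}
A collection $\nu'$ is a \emph{twin} of $\nu$ if $M(v)$ and $M'(v)$ have the same colength for every $v$. A \emph{partner} of a nonzero $g\in R$ is an element $g'\in R$ with $\nu'(g')=\nu(g)$.
\end{definition}

For a twin we have $\nu'_0=\ord$, because $M'(ke_0)\supset\m^k$. Partners exist: if $v=\nu(g)$, then all $d'_i(v)=d_i(v)$ are positive, so a general element of $M'(v)$ is a partner. A unit multiple of a partner is a partner, and a product of partners is a partner of the product.

Fix $N\ge2$ and put $B=R/\m^N$. Choose general forms $p_1,p_2,p_3$ of degree $N$. They form a regular sequence, the ideal $(p_1,p_2)$ is radical, and each of $p_1$, $p_2$, $p_3$, $p_1+p_2$ defines a smooth hypersurface in $\PP^{n-1}$.

\begin{lemma}\label{incidence}
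Let $p\in\{p_1,p_2,p_3,p_1+p_2\}$ and let $f,g\in R$ be nonzero with $f\in(p,g)$. For large $\nu$, for every twin and for all choices of partners:
\begin{enumerate}
\item $f'\in(p',g')+\m^{2N}$;
\item the classes of $p'_1,p'_2,p'_3$ in $R/\m^{2N}$ are a basis of a free $B$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=2N$. Since $M(v)\cap M(w)=M(\max(v,w))$, the ideals $M(v)+M(w)$ and $M'(v)+M'(w)$ have the same colength. Recall also that $\m^L=M(Le_0)=M'(Le_0)$.

Consider a finite list of nonzero elements generating an ideal $\fa$, and let $\fa'$ be generated by partners of these elements. Call the list \emph{good} if, for large $\nu$, the ideals $\fa+\m^L$ and $\fa'+\m^L$ always have the same colength. A list with one element is good, since partners have the same order. We make two observations about a good list.

(a) \emph{If $\fa\widehat R$ is integrally closed, then for large $\nu$ and $\alpha=\nu(\fa)$ we have}
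\[M(\alpha)+\m^L=\fa+\m^L,\qquad M'(\alpha)+\m^L=\fa'+\m^L.\]
The first equality is Lemma \ref{approx}. In the second, the inclusion $\supset$ is clear and the colengths agree.

(b) \emph{If $\fa+\m^L$ is integrally closed, then the list stays good after adding any $g\ne0$.} Indeed, for large $\nu$ we have $\fa+\m^L=M(\beta)$ with $\beta=\nu(\fa+\m^L)$. The ideal $M'(\beta)$ contains $\fa'$. It contains $\m^L$, because $M'(\beta)+\m^L$ has the colength of $M(\beta)+\m^L=M(\beta)$. Comparing colengths gives $M'(\beta)=\fa'+\m^L$. By (a) for the ideal $(g)$, with $\gamma=\nu(g)$,
\[\fa+(g)+\m^L=M(\beta)+M(\gamma),\qquad \fa'+(g')+\m^L=M'(\beta)+M'(\gamma),\]
and these ideals have the same colength.

The hypothesis of (b) holds when $\fa$ is homogeneous and radical, since the associated graded ring of $R/\fa$ is then reduced. Hence the list $p,g$ is good. As $n\ge3$, the ring $\widehat R/(p)$ is a normal domain, so its principal ideals are integrally closed. Therefore $(p,g)\widehat R$ is integrally closed, and (a) applies to $\fa=(p,g)$. Since $f'\in M'(\alpha)$, this proves the first assertion.

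Applying (b) twice shows that the list $p_1,p_2,p_3$ is good. So the maps $B^3\to R/\m^{2N}$ defined by the $p_i$ and by the $p'_i$ have images of equal dimension. The first map is injective, because the $p_i$ are a regular sequence of forms of degree $N$. Hence so is the second.
\end{proof}

\begin{proposition}\label{staudt}
Let $\Lambda\subset R$ be a finitely generated subring containing $x_1,\dots,x_n$, let $G\subset\Lambda\setminus\{0\}$ be finite, and let $N\ge2$. For large $\nu$ and every twin $\nu'$ there is a ring homomorphism
\[\Phi:\Lambda\longrightarrow B=R/\m^N\]
such that $\Phi(g)$ is a unit multiple of the class of $g'$, for every $g\in G$ and every partner $g'$. After applying a change of coordinates to $\nu'$, one has $\Phi(x_k)=x_k$ for all $k$.
\end{proposition}

\begin{proof}
We may assume that $G$ contains the $x_k$. The ring $\Lambda$ is finitely presented. So there is a finite set $\Omega$ with $G\cup\{0,1\}\subset\Omega\subset\Lambda$ and the following property: a map $\varphi:\Omega\to B$ with $\varphi(1)=1$ that respects those sums and products which stay in $\Omega$ agrees on $G$ with a homomorphism $\Lambda\to B$. We construct such a $\varphi$. We use finitely many instances of Lemma \ref{incidence}, depending only on $\Omega$, and we take $\nu$ large enough for all of them.

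Fix partners $p'_i$ and identify the submodule of $R/\m^{2N}$ that they generate with $B^3$. Write $g_{a,b,c}=ap_1+bp_2+cp_3$, and let $[a,b,c]$ be the class modulo $\m^{2N}$ of a partner of $g_{a,b,c}$. The sign $\sim$ means equality up to a unit.

\emph{Coordinates.} For $a\in\Omega$ we have $g_{a,0,1}\in(p_1,p_3)$ and $p_3\in(p_1,g_{a,0,1})$. By Lemma \ref{incidence}, $[a,0,1]$ lies in $B^3$, its second coordinate is $0$, and its third coordinate is a unit. The same argument applies to $g_{0,a,1}$ and $g_{1,a,0}$. This defines $\varphi,\psi,\rho:\Omega\to B$ with
\[[a,0,1]\sim(\varphi(a),0,1),\quad[0,a,1]\sim(0,\psi(a),1),\quad[1,a,0]\sim(1,\rho(a),0).\]
By symmetry $\varphi(1)$ and $\rho(1)$ are units. Rescaling $p'_1$ and then $p'_2$, we arrange $\varphi(1)=\rho(1)=1$.

For $a,b\in\Omega$ the element $g_{a,b,1}$ lies in $(p_2,g_{a,0,1})$ and in $(p_1,g_{0,b,1})$. Hence $[a,b,1]$ is a multiple of $(\varphi(a),\psi(b),1)$. The factor is a unit, since the partner has order exactly $N$. Thus
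\[[a,b,1]\sim(\varphi(a),\psi(b),1).\]

\emph{Products.} Let $a,b,ab\in\Omega$. Then $g_{a,ab,1}=p_3+a\,g_{1,b,0}$. So $(\varphi(a),\psi(ab),1)$ is a combination of $(0,0,1)$ and $(1,\rho(b),0)$, that is,
\[\psi(ab)=\varphi(a)\rho(b).\]
Taking $b=1$ and then $a=1$ gives $\psi=\varphi=\rho$. Hence $\varphi(ab)=\varphi(a)\varphi(b)$.

\emph{Sums.} Let $a,b,a+b\in\Omega$. Then $g_{a,a+b,1}=a(p_1+p_2)+g_{0,b,1}$. So $(\varphi(a),\varphi(a+b),1)$ is a combination of $(1,1,0)$ and $(0,\varphi(b),1)$. Hence $\varphi(a+b)=\varphi(a)+\varphi(b)$, and we obtain $\Phi$.

\emph{Partners.} Let $a\in G$ and let $a'$ be any partner. We have $(p_3,g_{a,0,1})=(p_3,ap_1)$, and $a'p'_1$ is a partner of $ap_1$. Applying Lemma \ref{incidence} in both directions gives $\varphi(a)B=a'B$. As $B$ is local, $\varphi(a)\sim a'$.

Finally, for $0\le k<n$ we include in $\nu$ the monomial valuation with weight $2$ on $x_1,\dots,x_k$ and weight $1$ on the other variables. The corresponding member of $\nu'$ is at least $2$ on $(x'_1,\dots,x'_k)+\m^2$ and equals $1$ on $x'_{k+1}$. So the $x'_k$, and with them the $\Phi(x_k)$, give a basis of $\m/\m^2$. We take lifts of the $\Phi(x_k)$ as new coordinates.
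\end{proof}

\head{4. Embedded filtrations for isolated singularities}

Let $V$ have an isolated singularity with Milnor number $\mu\geq1$. A germ with Milnor number $\mu$ is determined, up to a change of coordinates, by its class modulo $\m^{\mu+2}$. In particular we may assume that $h$ is a polynomial. For a field automorphism $\sigma$ of $\C$, the \emph{conjugate} $V^\sigma$ is defined by the polynomial $h^\sigma$ obtained by applying $\sigma$ to the coefficients.

\begin{theorem}\label{torelli}
Let $V\subset(\C^n,o)$, $n\ge3$, be an isolated singularity defined by a polynomial $h$. The following holds for large $\nu$. If $V'\subset(\C^n,o)$ is any hypersurface germ and $\nu'$ is any collection for $V'$ with $\cP^{\nu'}_{V'}=\cP^\nu_V$, then there is an automorphism $\sigma$ of $\C$ such that:
\begin{enumerate}
\item $V'$ is connected to $V^\sigma$ by Whitney equisingular families of isolated singularities, and so has the embedded topological type of $V^\sigma$;
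\item if $h\in\overline\Q[x]$, then $V'$ is analytically isomorphic to $V^\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda_0\subset\C$ be a finitely generated ring containing the coefficients of $h$. We apply Proposition \ref{staudt} with $\Lambda=\Lambda_0[x]$, $G=\{h\}$ and $N=\mu+2$. We then enlarge the resulting collection by Proposition \ref{extract}. Suppose that the series agree. On the first collection, $\nu'$ is then a twin of $\nu$ and $h'$ is a partner of $h$. After changing coordinates and multiplying $h'$ by a unit, we get a homomorphism $\Phi:\Lambda_0[x]\to B$ with
\begin{equation}\label{jet}
\Phi(x_k)=x_k,\qquad\Phi(h)=h'\bmod\m^{\mu+2}.
\end{equation}

\emph{Algebraic coefficients.} We take $\Lambda_0\subset\overline\Q$. Let $c\in\Lambda_0$ have the distinct conjugates $c_1,\dots,c_s$. Then $\prod_k(\Phi(c)-c_k)=0$ in $B$, and at most one factor is a nonunit. So $\Phi(c)$ is one of the constants $c_k$. Hence $\Phi|_{\Lambda_0}$ extends to an embedding of a number field in $\C$, and then to an automorphism $\sigma$ of $\C$. By (\ref{jet}), $h'\equiv h^\sigma\bmod\m^{\mu+2}$. As $h^\sigma$ has Milnor number $\mu$, we obtain $V'\cong V^\sigma$.

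\emph{Arbitrary coefficients.} Put $T=\Spec(\Lambda_0\otimes\Q)$ and regard $h$ as a family $F(x,c)$ with $c\in T$. Before choosing $\nu$ we may shrink $T$ by inverting elements of $\Lambda_0$. So we may assume that $T$ is smooth and that the zero set of $F_x=(\partial F/\partial x_k)_k$ coincides with $o\times T$ near $o\times T$. All members of the family then have Milnor number $\mu$. We may also assume that, locally near each point of $o\times T(\C)$,
\begin{equation}\label{cond}
|F_c|\le C\,|x|\,|F_x|,
\end{equation}
where $F_c$ is the gradient in local coordinates on $T(\C)$.

We recall Teissier's argument for (\ref{cond}) \cite{T}. Consider the normalised blowing-up of the ideal $(x)(F_x)$, and shrink $T$ so that all exceptional components over $o\times T$ dominate $T$. Let $D$ be such a component over $\C$, and let $a$ be the order of the ideal along $D$. At a general point of $D$ there are coordinates $(u,z,c)$ with $D=\{u=0\}$. The derivations $u\partial_u$ and $\partial_{c_j}$ of this chart do not lower orders along $D$. Since $F$ vanishes on $D$ and $u\partial_uF=\sum_k F_{x_k}u\partial_ux_k$, the order of $F$ is at least $a$. So is the order of $F_{c_j}=\partial_{c_j}F-\sum_k F_{x_k}\partial_{c_j}x_k$. Hence $F_{c_j}$ is integral over $(x)(F_x)$ near $o\times T$, which is (\ref{cond}).

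Now $\Phi|_{\Lambda_0}$ is a $B$-valued point of $T$. As $T$ is smooth, it is the jet of a holomorphic germ $c:(\C^n,o)\to T(\C)$. Put $H(x,s)=F(x,c(sx))$. By (\ref{cond}), for small $x$ and uniformly for $s$ near $[0,1]$,
\[|H_x|\ge\tfrac12|F_x(x,c(sx))|,\qquad|H_s|\le C'|x|\,|H_x|.\]
A family of isolated singularities that satisfies an inequality of type (\ref{cond}) has constant Milnor number and is Whitney equisingular \cite[Chapter II]{T}. This applies to $H$. By (\ref{jet}), $h'\equiv H(x,1)\bmod\m^{\mu+2}$, so $V'$ is isomorphic to $\{H(x,1)=0\}$. At the other end, $H(x,0)=F(x,c(o))$.

A very general point of the connected component of $c(o)$ in $T(\C)$ is an injective homomorphism $\Lambda_0\to\C$. It extends to an automorphism $\sigma$ of $\C$, and the corresponding member of $F$ is $h^\sigma$. By (\ref{cond}) the family $F$ is Whitney equisingular over this component, which finishes the proof.
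\end{proof}

\begin{remark}
Conjugation cannot be avoided. Centred divisorial valuations of $R$ correspond to those of $\C[[x]]$, on which $\sigma$ acts preserving colengths. Hence $\cP^{\nu^\sigma}_{V^\sigma}=\cP^\nu_V$. For $V$ over $\overline\Q$ and large $\nu$, the germs that admit the series $\cP^\nu_V$ are therefore \emph{exactly} the finitely many conjugates of $V$. In particular the series determines invariants such as the Tjurina number and the Bernstein--Sato polynomial.
\end{remark}

\begin{remark}
The second assertion fails for $n=2$. There the series depends only on a dual graph \cite{DG,L}, so no choice of valuations detects the cross-ratio of four lines.
\end{remark}

\head{5. Embedded filtrations for arbitrary hypersurfaces}

A nonisolated singularity is not finitely determined, so we will transport a resolution instead of an equation. Let $Y\to\Spec R$ be an \emph{embedded resolution}: a composition of blowing-ups with centres over $V$, starting with the origin, such that $Y$ is regular and $\operatorname{div}(h)=\sum q_iE_i$ has simple normal crossings. The orders along all the $E_i$ form a collection for $V$, and the centred $E_i$ cover the fibre over $o$. Let $E_i^\circ$ be $E_i$ minus the other components. A'Campo's formula \cite{AC} for the zeta function of monodromy at $o$ reads
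\begin{equation}\label{acampo}
\zeta_V(t)=\prod_{i\text{ centred}}(1-t^{q_i})^{-\chi(E_i^\circ)}.
\end{equation}
It holds for any proper modification with these normal crossing properties that is an isomorphism outside $V$.

\begin{theorem}\label{zeta}
Every hypersurface germ $V\subset(\C^n,o)$, $n\ge3$, has an embedded resolution with the following property. Let $\nu$ be the collection of this resolution, or of any embedded resolution dominating it. If $V'\subset(\C^n,o)$ is any hypersurface germ and $\nu'$ is any collection for $V'$ with $\cP^{\nu'}_{V'}=\cP^\nu_V$, then $\zeta_{V'}=\zeta_V$.
\end{theorem}

\begin{proof}
Start with any embedded resolution $Y$, with components $E_i$, $i\in S_0$. Finitely many further centred valuations can be made to appear on a higher resolution. By Lemma \ref{basic} it is thus enough to obtain the conclusion after enlarging $S_0$ by centred valuations.

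\emph{Step 1: equations for $Y$.} Write $\m\cO_Y=\cO(-\sum b_iE_i)$, and put $|b|=\sum b_i$ and $|q|=\sum q_i$, with sums over $S_0$. Choose $v\in\Z_{\ge0}^{S_0}$ such that $\cL=\cO(-\sum v_iE_i)$ is ample. We replace $v$ by a sufficiently divisible multiple. By Serre's theorems, $\cL$ is then very ample, each $\cL(-E_i)$ is globally generated, and
\begin{align}
M(av)&=M(v)^a\quad(a\ge1),\label{pa}\\
M(|b|v+b)&=\m\,M(v)^{|b|},\label{pb}\\
M(|q|v+q)&=h\,M(v)^{|q|}=\textstyle\prod_iM(v+e_i)^{q_i}.\label{pc}
\end{align}
Choose nonzero generators $s=(s_0,\dots,s_l)$ of $M(v)$ and $r_{i\beta}$ of $M(v+e_i)$. Write $r_{i\beta}=L_{i\beta}(s)$ with linear forms $L_{i\beta}$ over $R$. The subscheme $Y\subset\PP^l_R$ is defined by finitely many forms $Q_\gamma$ with $Q_\gamma(s)=0$, and $E_i$ is cut out on $Y$ by the $L_{i\beta}$. If $A\subset S_0$ contains a centred index, then $E_A=\bigcap_{i\in A}E_i$ is the subscheme of $\PP^l_\C$ defined by the reductions modulo $\m$ of the $Q_\gamma$ and of the $L_{i\beta}$ with $i\in A$.

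Let $W$ consist of the vectors $v$, $v+e_i$, $(\deg Q_\gamma)v$, $|b|v+b$ and $|q|v+q$. Multiplying out (\ref{pa})--(\ref{pc}) gives generating systems for the ideals $M(w)$, $w\in W$, that consist of products of the $s_\alpha$, $r_{i\beta}$, $x_k$ and $h$. Together with $s$ and the $(r_{i\beta})_\beta$, we call them the \emph{standard systems}.

\emph{Step 2: choice of the valuations.} By Macaulay's theorem on lexicographic ideals, the Hilbert function of a homogeneous ideal bounds the degrees of its minimal generators. Hence there is an $N\geq2$ such that
\begin{equation}\label{ar}
\fa\cap\m^N\subset\m\fa
\end{equation}
for every ideal $\fa\subset R$ that has the Hilbert--Samuel function of some $M(w)$, $w\in W$.

For each $w\in W$ choose \emph{test elements} in $M(w)$ whose initial forms are a basis of $\ini M(w)$ in degrees less than $N$. Let $\Lambda_0\subset\C$ be a finitely generated ring containing the coefficients of these initial forms and of the reductions of the $Q_\gamma$ and $L_{i\beta}$. After inverting an element of $\Lambda_0$, every homomorphism $\sigma:\Lambda_0\to\C$ has two properties.
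\begin{itemize}
\item For each $w$, the chosen initial forms remain linearly independent after applying $\sigma$.
\item For each $A$ containing a centred index, the scheme $E_A^\sigma$ obtained by applying $\sigma$ to the equations is smooth of dimension $n-\#A$ or empty, and it has the Betti numbers of $E_A$.
\end{itemize}
The second property follows from generic smoothness and from the constancy of Betti numbers in a smooth projective family over the connected scheme $\Spec(\Lambda_0\otimes\Q)$.

Let $G$ consist of $h$, the $s_\alpha$ and the $r_{i\beta}$. Let $\Lambda$ be a finitely generated ring containing $\Lambda_0[x]$, $G$, the coefficients of the $Q_\gamma$ and $L_{i\beta}$, and coefficients expressing each test element in each standard system of its ideal. We adjoin finitely many more elements so that $g-\ini g\in(x)^{\ord g+1}\Lambda$ for each test element $g$, and $c-c(o)\in(x)\Lambda$ for each coefficient $c$ of a $Q_\gamma$ or $L_{i\beta}$. We add to $S_0$ the centred valuations required by Proposition \ref{staudt}, and then enlarge the result by Proposition \ref{extract}.

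\emph{Step 3: transport of the equations.} Assume that the series agree. On the collection before the last enlargement we have $q'=q$ and $d'=d$. In particular $M'(w)$ has the Hilbert--Samuel function of $M(w)$, and $M'(b)=\m$. Proposition \ref{staudt}, applied to the centred valuations of this collection, gives $\Phi:\Lambda\to B$. We normalise it by $\Phi(x_k)=x_k$ and $\Phi(h)=h'\bmod\m^N$. Let $\sigma:\Lambda_0\to\C$ be its reduction modulo $\m$.

For $g\in G$, a general element of $M'(\nu(g))$ is a partner of $g$; here $\nu(g)$ includes the noncentred values. After multiplying by units we thus find
\[s'_\alpha\in M'(v),\qquad r'_{i\beta}\in M'(v+e_i)\]
which are partners of $s_\alpha$ and $r_{i\beta}$ and whose classes in $B$ are $\Phi(s_\alpha)$ and $\Phi(r_{i\beta})$.

Take a standard system of $M(w)$, and let $\fa\subset M'(w)$ be generated by the corresponding products of the $s'_\alpha$, $r'_{i\beta}$, $x_k$ and $h'$. The image of $\fa$ in $B$ contains $\Phi(g)$ for each test element $g$, and $\Phi(g)$ has initial form $\sigma(\ini g)$. Counting dimensions, $\fa$ and $M'(w)$ have the same image in $B$. By (\ref{ar}) and Nakayama's lemma, $\fa=M'(w)$. So the primed standard systems generate, and (\ref{pb}) and (\ref{pc}) hold for $M'$ and $h'$.

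Let $\widetilde Q_\gamma$ be a form over $R$ lifting $\Phi(Q_\gamma)$, and put $a=\deg Q_\gamma$. Then
\[\widetilde Q_\gamma(s')\in M'(av)\cap\m^N\subset\m\,(s')^a .\]
Hence there is a form $Q'_\gamma\equiv\widetilde Q_\gamma\bmod\m$ with $Q'_\gamma(s')=0$. In the same way $r'_{i\beta}=L'_{i\beta}(s')$ for linear forms $L'_{i\beta}\equiv\Phi(L_{i\beta})\bmod\m$. Thus the reductions of the $Q'_\gamma$ and $L'_{i\beta}$ modulo $\m$ are the images under $\sigma$ of those of the $Q_\gamma$ and $L_{i\beta}$.

\emph{Step 4: a resolution of $V'$.} Let $Y'\subset\PP^l_R$ be the blowing-up of $M'(v)=(s')$. It is integral and has dimension $n$ at its closed points. It is an isomorphism outside $V'$, since $M'(v)$ contains a power of $h'$. Let $\cI_i\subset\cO_{Y'}$ be the ideal sheaf defined by the $L'_{i\beta}$, so that $M'(v+e_i)\cO_{Y'}=\cI_i\,M'(v)\cO_{Y'}$. By (\ref{pc}),
\[\textstyle\prod_i\cI_i^{q_i}=h'\cO_{Y'}.\]
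So each $\cI_i$ is invertible and defines a Cartier divisor $E'_i$, and $\operatorname{div}(h')=\sum q_iE'_i$.

For centred $i$ we have $\m M'(v)\subset M'(v+e_i)$, so $E'_i$ is a subscheme of $\PP^l_\C$. From $\prod_iM'(v+e_i)^{b_i}\subset M'(|b|v+b)$ and (\ref{pb}) we get $\prod_i\cI_i^{b_i}\subset\m\cO_{Y'}$. So the centred $E'_i$ cover the fibre over $o$.

Let $i$ be centred. Step 3 shows that $E'_i$ is a closed subscheme of $E_i^\sigma$. It contains the centre of $\nu'_i$, because $\min_\alpha\nu'_i(s'_\alpha)=v_i$. Being a nonempty Cartier divisor, it has dimension $n-1$. As $E_i^\sigma$ is smooth and connected of that dimension, $E'_i=E^\sigma_i$. Cutting with the forms $L'_{j\beta}$, we obtain
\[\textstyle\bigcap_{j\in A}E'_j=E_A^\sigma\]
as schemes, for every $A$ containing a centred index.

Let $y$ be a closed point of the fibre and put $A=\{j\mid y\in E'_j\}$. The quotient of the $n$-dimensional ring $\cO_{Y',y}$ by the $\#A$ equations of these divisors is regular of dimension $n-\#A$. So $Y'$ is regular at $y$, and the equations are part of a regular system of parameters. Therefore (\ref{acampo}) applies to $Y'$. Finally, for centred $i$,
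\[\chi(E_i'^{\,\circ})=\sum_{A\ni i}(-1)^{\#A-1}\chi(E_A^\sigma)=\sum_{A\ni i}(-1)^{\#A-1}\chi(E_A)=\chi(E_i^\circ).\]
Hence $\zeta_{V'}=\zeta_V$.
\end{proof}

\head{6. Embedded filtrations for surface singularities}

For a general element of an $\m$-primary ideal in two variables, the Rees valuations of the ideal already determine the topology \cite[Section 3]{L}. In three variables they do not even determine the Milnor number.

\begin{example}
Let $F$ be an irreducible cubic form in three variables and let $h$ be a general element of $\fa=(F)+\m^4$. Write $R=\C\{x_1,x_2,x_3,w\}/(w-F)$ and use the weights $(1,1,1,4)$. The associated graded ring $\C[x,w]/(F)$ is a domain, so the weights define a valuation $\nu$. As $\fa^k=M(4k)$ for all $k$, it is the only Rees valuation of $\fa$. For every $F$ we find $\cP^\nu_V=(1-t^3)/(1-t)^3$. However, $\mu=8$ if the cubic is smooth and $\mu=9$ if it is nodal.\hfill$\square$
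\end{example}

On the other hand, for surfaces an ordinary resolution is always fine enough. Let $V\subset(\C^3,o)$ be an isolated singularity. Call an embedded resolution $Y_r\to\dots\to Y_0=\Spec R$ \emph{standard} if each centre $Z_k\subset Y_{k-1}$ is smooth and irreducible, lies over $o$, is contained in the strict transform $V_{k-1}$, and has normal crossings with the exceptional divisor. Let $\nu=(\nu_1,\dots,\nu_r)$ be the exceptional valuations in their order of appearance. The use of Riemann--Roch below is modelled on the study of abstract surface singularities in \cite{CHR}.

\begin{theorem}\label{surf}
Let $V,V'\subset(\C^3,o)$ be isolated singularities, and let $\nu,\nu'$ come from arbitrary standard resolutions. If $\cP^\nu_V=\cP^{\nu'}_{V'}$, then $V$ and $V'$ have the same zeta function of monodromy and the same spectrum.
\end{theorem}

\begin{proof}
Put $A_k=\{j<k\mid Z_k\subset E_j\}$. We show by induction on $k$ that $A_k$, $\dim Z_k$ and $q_k$ are the same for both resolutions. Along the way we obtain a nonempty open cone of vectors $v$ for which $\cL=\cO(-\sum_{j<k}v_jE_j)$ is ample on both $Y_{k-1}$ and $Y'_{k-1}$. For $k=1$ the vector $v$ is empty.

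Take an integral $v$ in this cone and put $\tau=\sum_{j\in A_k}v_j$. For fixed $a$ and $\lambda\gg0$, Serre vanishing gives
\[J(\lambda v)/J(\lambda v+(\lambda\tau+a)e_k)\cong H^0\big(\cL^\lambda\otimes\cO_{V_{k-1}}/\cI_{Z_k}^a\cO_{V_{k-1}}\big).\]
The quotient is zero whenever $a\le0$, and it is nonzero for $a=1$. So $\tau=\tau'$ for all such $v$, and $A_k=A'_k$.

For $a\ge1$ the dimension of the quotient is a polynomial in $\lambda$ of degree $\dim Z_k$. Its leading coefficient, divided by the one for $a=1$, is the Hilbert--Samuel function of $V_{k-1}$ at the generic point of $Z_k$. This determines the multiplicity $m_k$ of $V_{k-1}$ along $Z_k$, and hence $q_k=m_k+\sum_{j\in A_k}q_j$. The vector $(\lambda v,\lambda\tau+1)$ is ample on both $Y_k$ and $Y'_k$ for $\lambda\gg0$. This completes the induction.

The discrepancies $\kappa_k=2-\dim Z_k+\sum_{j\in A_k}\kappa_j$ therefore agree, and $d_i=d'_i$ by (\ref{shift}). For $v$ in the common ample cone and $\lambda\gg0$ we have
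\[d_i(\lambda v)=\chi\big(E_i,\cO(-\lambda\textstyle\sum_j v_jE_j)\big).\]
By Riemann--Roch on $E_i$, the numbers $\chi(\cO_{E_i})$ and $E_i\cdot E_j\cdot E_k$ agree for the two resolutions. The canonical class $K$ of $E_i$ is the restriction of $E_i+\sum\kappa_jE_j$, and $V_r$ is linearly equivalent to $-\sum q_jE_j$. Let $D_j$ run over the curves cut on $E_i$ by the other components of the total transform. Noether's formula and adjunction give
\[\chi(E_i^\circ)=12\chi(\cO_{E_i})-K^2+\sum_jK\cdot D_j+\sum_{j\le k}D_j\cdot D_k .\]
Every term is the same for both resolutions, so $\zeta_V=\zeta_{V'}$ by (\ref{acampo}).

Normalise the spectrum to lie in $(0,3)$. The multiplicity of a spectral number $\alpha<1$ is the jump at $\alpha$ of the colength of the multiplier ideal $M(\lfloor\alpha q\rfloor-\kappa)$ \cite{Bu}. The spectrum is symmetric under $\alpha\mapsto3-\alpha$, and $\zeta_V$ gives the total multiplicity of each class modulo $\Z$. These data determine all the multiplicities.
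\end{proof}

\begin{remark}
We do not know whether, for $n\ge4$, every embedded resolution is fine enough to determine the zeta function.
\end{remark}

\end{document}
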